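\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\sE}{{\mathsf{E}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\e}{{\varepsilon}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{prf}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}

\title[Rates of convergence in the finite gap Szeg\H{o} class]
{Rates of convergence to the isospectral torus in the finite gap Szeg\H{o} class}
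\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sE\subset\bbR$ be a finite union of intervals with at least one gap. The Jacobi parameters of a measure in the Szeg\H{o} class of $\sE$ approach those of a single element of the isospectral torus. We show that, unlike for one interval, the difference need not be square summable. For $1<r<\infty$, it belongs to $\ell^r$ for all positive weights with modulus of continuity $\varphi$ if and only if $\int_0^1\varphi(t)^{2r}t^{-2}dt<\infty$. Hence the critical H\"older exponent for square summability is $1/4$. For a generic continuous weight the convergence is arbitrarily slow.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how fast the recurrence coefficients of orthogonal polynomials on several intervals approach their almost periodic limit. Let $\sE=I_0\cup\dots\cup I_g$ be a union of disjoint nondegenerate compact intervals, numbered from left to right. The orthonormal polynomials $p_n$ of a finite measure $\mu$ with essential support $\sE$ satisfy
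\[
zp_n(z)=a_{n+1}p_{n+1}(z)+b_{n+1}p_n(z)+a_np_{n-1}(z).
\]
Write $d\mu=w\,dx+d\mu_{\rm s}$ and let $x_k$ be the mass points of $\mu$ outside $\sE$. The measure belongs to the \textit{Szeg\H{o} class} of $\sE$ if
\[
\int_\sE\frac{\log w(x)}{\dist(x,\bbR\setminus\sE)^{1/2}}\,dx>-\infty,\qquad \sum_k\dist(x_k,\sE)^{1/2}<\infty.
\]

Asymptotics in this class go back to Akhiezer, Widom and Aptekarev \cite{Akh,Widom,Apt}. The general case is due to Peherstorfer and Yuditskii \cite{PY}, and a second proof was given by Christiansen, Simon and Zinchenko \cite{CSZ2}. These works attach to $\mu$ an element $(\tilde a_n,\tilde b_n)$ of the isospectral torus of $\sE$, a $g$-dimensional family of almost periodic sequences, such that
\begin{equation}\label{eq:dn}
d_n(\mu):=|a_n-\tilde a_n|+|b_n-\tilde b_n|\xrightarrow{n\to\infty}0.
\end{equation}
For one interval the torus is a point, and the theorem of Killip and Simon \cite{KS} gives the much stronger statement
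\begin{equation}\label{eq:l2}
\sum_{n}d_n(\mu)^2<\infty
\end{equation}
for every $\mu$ in the Szeg\H{o} class. The work of Christiansen, Simon and Zinchenko \cite{CSZ2,CSZ3} leaves open whether \eqref{eq:l2} also holds in the presence of gaps. Several results point in this direction. Frank and Simon \cite{FS} proved that $\ell^1$ perturbations of an element of the torus lie in the Szeg\H{o} class. Square summable perturbations with additional conditional summability have Szeg\H{o} asymptotics \cite{CSZ3}. The closest result is that the distances from the shifts of the Jacobi matrix to the \emph{whole} torus are square summable. This was proved by Damanik, Killip and Simon \cite{DKS} for periodic spectra with all gaps open and by Yuditskii \cite{Yud} for all finite gap sets. We show that \eqref{eq:l2} nevertheless fails for every set with a gap, and we find the exact amount of smoothness that restores it.

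We need some notation to state this. From now on $g\geq1$. Let $\sigma$ be the sum of the arcsine measures of the intervals: if $I_j$ is parametrized affinely by $t=\cos\theta$, $0\le\theta\le\pi$, then $d\sigma=d\theta$ on $I_j$. Let $C_+(\sE)$ be the set of strictly positive continuous functions on $\sE$, with the uniform metric. For $f\in C_+(\sE)$ the measure $f\sigma$ is in the Szeg\H{o} class, and we write $d_n(f)=d_n(f\sigma)$. A \textit{modulus of continuity} is a concave, nondecreasing, continuous function $\varphi$ on $[0,\infty)$ that vanishes only at $0$. We write $f\in C_+^\varphi(\sE)$ if $f\in C_+(\sE)$ and $|f(x)-f(y)|\leq C\varphi(|x-y|)$ for some $C$ and all $x,y\in\sE$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\sE$ be a finite gap set with at least one gap, let $1<r<\infty$, and let $\varphi$ be a modulus of continuity. Then $\sum_nd_n(f)^r<\infty$ for every $f\in C^\varphi_+(\sE)$ if and only if
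\begin{equation}\label{eq:crit}
\int_0^1\frac{\varphi(t)^{2r}}{t^2}\,dt<\infty.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm (i)}]
\item No arithmetic assumption on $\sE$ is made. The theorem holds in particular when the torus consists of periodic sequences, for instance for two intervals of equal length.
\item By \cite{Yud}, the distances to the torus are square summable in all our examples. The failure of \eqref{eq:l2} is therefore a slow drift \emph{along} the torus.
\item The exponent in \eqref{eq:crit} is $2r$ because this drift is quadratic in the oscillation of $f$. The first order bound $d_n(f)=O(\varphi(1/n))$ gives \eqref{eq:l2} only for H\"older exponents above $1/2$.
\item The criterion is exact for the class $C_+^\varphi(\sE)$. We do not characterize the individual measures that satisfy \eqref{eq:l2}.
\end{enumerate}
\end{remark}

The case $r=2$, $\varphi(t)=t^\beta$ answers the question above.

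\begin{corollary}\label{cor:holder}
If $f\in C_+(\sE)$ is H\"older continuous with exponent $\beta>1/4$, then $f\sigma$ satisfies \eqref{eq:l2}. There exists $f\in C_+(\sE)$, H\"older continuous with exponent $1/4$, for which \eqref{eq:l2} fails.
\end{corollary}

It is natural to ask whether some weaker rate holds throughout the Szeg\H{o} class. There is none, even on average, and slow convergence is typical. It can also be produced by eigenvalues approaching the gap edges, whatever the weight is. Set
\[
\bar d_N(\mu)=\frac1N\sum_{n=N+1}^{2N}d_n(\mu).
\]

\begin{theorem}\label{thm:slow}
Let $\tau_N>0$ with $\tau_N\to0$.
\begin{enumerate}[{\rm (i)}]
\item The functions $f$ with $\limsup_{N}\bar d_N(f\sigma)/\tau_N=\infty$ form a dense $G_\delta$ subset of $C_+(\sE)$.
\item Let $w\,dx$ be in the Szeg\H{o} class, and let $x_1,x_2,\dots$ be infinitely many distinct points of $\bbR\setminus\sE$ with $\sum_k\dist(x_k,\sE)^{1/2}<\infty$. Then there are summable masses $s_k>0$ such that $\mu=w\,dx+\sum_ks_k\delta_{x_k}$ satisfies $\limsup_{N}\bar d_N(\mu)/\tau_N=\infty$.
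\end{enumerate}
\end{theorem}

With $\tau_N=1/\log(N+1)$, part (i) shows that for generic $f$ the sequence $d_n(f)$ lies in no $\ell^r$ with $r<\infty$.

The proofs use the fact that the first $n$ Jacobi parameters depend only on the moments of order at most $2n$, whereas the limit point on the torus depends on integrals of $\log w$. An oscillation of amplitude $\alpha$ and high frequency $N$ is invisible to the first $N/2-2$ parameters, but it moves the limit point by about $\alpha^2$. It thus contributes about $N\alpha^{2r}$ to $\sum d_n^r$. To show that nothing worse happens, we compare $f\sigma$ with Bernstein--Szeg\H{o} measures, which on several intervals were studied by Akhiezer and Peherstorfer \cite{Akh,Peh}. We choose them so that the non-oscillating part of the first order error vanishes. The remaining part is controlled by Bessel's inequality on dyadic blocks, as in Bernstein's theorem on absolutely convergent Fourier series.

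Section 2 collects what we need about the isospectral torus, together with two perturbation lemmas. Section 3 treats Bernstein--Szeg\H{o} measures. Theorem \ref{thm:main} is proved in Section 4 and Theorem \ref{thm:slow} in Section 5.

\section{Preliminaries}
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\sE$ and $r$ and may change from line to line. Jacobi parameters do not change when a measure is multiplied by a constant, so we do not normalize measures.

\subsection{The isospectral torus}
Let $R$ be the monic polynomial whose zeros are the $2g+2$ endpoints of $\sE$. On $\bbC\setminus\sE$ we use the branch with $\sqrt{R(z)}\sim z^{g+1}$ at infinity. Then
\begin{equation}\label{eq:lambda}
\frac1{\sqrt{R(z)}}=\int\frac{d\lambda(x)}{z-x},\qquad d\lambda(x)=\frac{(-1)^{g-j}\,dx}{\pi\sqrt{|R(x)|}}\quad\text{on }I_j.
\end{equation}
We write $\lambda=\kappa\sigma$. The function $\kappa$ is smooth and has no zeros on $\sE$, and its sign alternates from one interval to the next. Let $\rho$ be the equilibrium measure of $\sE$. Its density is $|\Pi|/(\pi\sqrt{|R|})$, where $\Pi$ is a polynomial without zeros on $\sE$, so $d\lambda/d\rho$ is bounded.

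Let $\bbT=\bbR^g/\bbZ^g$, and let $|\chi-\chi'|$ denote the Euclidean distance on $\bbT$. For $x\in\bbR\setminus\sE$, let $\eta(x)\in\bbT$ be the class of the vector of harmonic measures of $I_1,\dots,I_g$ in $\overline\bbC\setminus\sE$ at $x$. Each entry lies strictly between $0$ and $1$, so $\eta(x)\neq0$.

The \textit{isospectral torus} $\cT$ is the set of two-sided Jacobi matrices that have spectrum $\sE$ and are reflectionless on $\sE$. The next theorem contains the results we quote about it. For (i) and (ii) see \cite{CSZ1,SY} and \cite[Chapters 8, 9]{Teschl}; part (iii) is from \cite{PY,CSZ2}.

\begin{theorem}\label{thm:known}
\begin{enumerate}[{\rm (i)}]
\item For $J\in\cT$, the entries of $G(z)=(J-z)^{-1}$ satisfy
\[
G_{00}=-\frac{S}{\sqrt R},\qquad 2a_0G_{01}=1-\frac{H}{\sqrt R},
\]
with monic polynomials $S,H$ of degrees $g,g+1$. The polynomial $S$ has one zero $\gamma_j$ in the closure of each bounded gap, and $(\gamma_j,H(\gamma_j))$ lies on the oval $O_j$ of the real curve $y^2=R(x)$ over that gap. This identifies $\cT$ with $O_1\times\dots\times O_g$, and the Abel map is a real analytic diffeomorphism of this product onto $\bbT$. The matrix with coordinate $\chi\in\bbT$ has parameters $\mathbf a(\chi+n\omega)$, $\mathbf b(\chi+n\omega)$, where $\omega\in\bbT$ is fixed and $\mathbf a,\mathbf b$ are real analytic.
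\item Suppose that the $m$-function of a half-line Jacobi matrix continues to a meromorphic function of degree $g+1$ on the Riemann surface of $\sqrt R$, which is not a rational function of $z$ and has a pole at infinity on the second sheet. Then the matrix is the restriction of an element of $\cT$.
\item The coordinate $\chi$ can be normalized so that the following holds. For $\mu$ in the Szeg\H{o} class, \eqref{eq:dn} is valid with $\tilde a_n=\mathbf a(\chi(\mu)+n\omega)$ and $\tilde b_n=\mathbf b(\chi(\mu)+n\omega)$, where
\begin{equation}\label{eq:char}
\chi(\mu)=\chi_0+\int\log w\,d\nu+\sum_k\eta(x_k).
\end{equation}
Here $\chi_0\in\bbT$ is fixed and $\nu=(q_1\lambda,\dots,q_g\lambda)$ for a basis $q_1,\dots,q_g$ of the real polynomials of degree less than $g$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:char} is the character of the Jost function of $\mu$, written additively. The sum comes from its Blaschke factor. The integral comes from its outer factor: by Green's formula, the periods of that factor are integrals of $\log w$ against normal derivatives of the harmonic measures of $I_1,\dots,I_g$. We abbreviate $\chi(f)=\chi(f\sigma)$ and set
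\[
\Delta_n(\chi,\chi')=|\mathbf a(\chi+n\omega)-\mathbf a(\chi'+n\omega)|+|\mathbf b(\chi+n\omega)-\mathbf b(\chi'+n\omega)|.
\]

\begin{lemma}\label{lem:torus}
We have $\Delta_n(\chi,\chi')\le C|\chi-\chi'|$. If $W$ is a set of $M\geq2g+3$ consecutive integers and $r\ge1$, then
\begin{equation}\label{eq:lower}
\sum_{n\in W}\Delta_n(\chi,\chi')^r\geq cM|\chi-\chi'|^r.
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds because $\mathbf a$ and $\mathbf b$ are smooth. The polynomials $S$ and $H$ are the polynomial parts at infinity of $-\sqrt R\,G_{00}$ and $\sqrt R\,(1-2a_0G_{01})$. By the Neumann series for $G$, their coefficients are polynomials in $a_n,b_n$, $|n|\le g+1$. The zeros $\gamma_j$ lie in disjoint compact intervals, so they are Lipschitz functions of the coefficients of $S$. Hence the points $(\gamma_j,H(\gamma_j))$, and with them $\chi$, are Lipschitz functions of these Jacobi parameters:
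\[
|\chi-\chi'|\le C\sum_{|n|\le g+1}\Delta_n(\chi,\chi').
\]
Translation by $\omega$ is an isometry of $\bbT$, so the same bound holds for any $2g+3$ consecutive indices. Splitting $W$ into such groups gives \eqref{eq:lower}.
\end{proof}

\subsection{Perturbations of the weight}
The first lemma controls the Jacobi parameters up to a quadratic error, uniformly in $n$.

\begin{lemma}\label{lem:pert}
Let $\mu$ be a finite measure with support $\sE$ and orthonormal polynomials $p_n$, and let $h$ be a continuous function with $|h-1|\le\e\le1/2$ on $\sE$. Set
\[
X_n=\int(h-1)p_n^2\,d\mu,\qquad Y_n=\int(h-1)p_np_{n-1}\,d\mu.
\]
Then, for $n\geq2$,
\[
|a_n(h\mu)-a_n(\mu)|+|b_n(h\mu)-b_n(\mu)|\le C\bigl(|X_n|+|X_{n-1}|+|Y_n|+|Y_{n-1}|+\e^2\bigr).
\]
\end{lemma}
\begin{proof}
Norms and inner products refer to $L^2(\mu)$. Let $P_n$ and $P_n^h$ be the monic orthogonal polynomials of $\mu$ and $h\mu$. Write $P_n^h=\|P_n\|(p_n+u)$ with $\deg u<n$. Testing the orthogonality of $P_n^h$ against $u$ gives $\int u^2h\,d\mu=-\int(h-1)p_nu\,d\mu$, so $\|u\|\le2\e$. Therefore
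\[
\frac{1}{\|P_n\|^2}\int(P_n^h)^2h\,d\mu=\int(p_n+u)p_nh\,d\mu=1+X_n+O(\e^2).
\]
The left-hand side lies in $[1/2,3/2]$ by the extremal property of monic orthogonal polynomials. Since $a_n(\mu)=\|P_n\|/\|P_{n-1}\|\le C$, and $a_n(h\mu)$ is the analogous quotient, the bound for $a_n$ follows.

Testing against $p_{n-1}$ gives
\[
\langle u,p_{n-1}\rangle=-Y_n-\int(h-1)up_{n-1}\,d\mu=-Y_n+O(\e^2).
\]
The coefficient of $z^{n-1}$ in $P_n$ is $-(b_1+\dots+b_n)$, and in $P_n^h-P_n$ it is $a_n(\mu)\langle u,p_{n-1}\rangle$. Hence
\[
\sum_{k=1}^n\bigl(b_k(h\mu)-b_k(\mu)\bigr)=a_n(\mu)Y_n+O(\e^2).
\]
Subtracting the same formula for $n-1$ proves the bound for $b_n$.
\end{proof}

The second lemma shows that an oscillation on one interval moves the limit point. This is where $g\geq1$ is used.

\begin{lemma}\label{lem:drift}
Let $f,\tilde f\in C_+(\sE)$ take values in $[1/A,A]$, and suppose that $v=\tilde f-f$ vanishes outside $I_0$. If $\|v\|_\infty$ is small enough, depending on $\sE$ and $A$, then
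\[
|\chi(\tilde f)-\chi(f)|\geq c\int v^2d\sigma-C\Bigl|\int\frac{\kappa}{f}\,v\,d\sigma\Bigr|,
\]
where $c,C$ depend only on $\sE$ and $A$.
\end{lemma}
\begin{proof}
By \eqref{eq:char}, $\chi(\tilde f)-\chi(f)$ is the class of the vector $\int\log(1+v/f)\,d\nu$. For small $\|v\|_\infty$ this vector is short, so its length equals $|\chi(\tilde f)-\chi(f)|$. Since $g\geq1$, the measure $\lambda$ is a linear combination of the components of $\nu$. Thus
\[
|\chi(\tilde f)-\chi(f)|\geq c\Bigl|\int\log\Bigl(1+\frac vf\Bigr)\kappa\,d\sigma\Bigr|.
\]
We have $y-\log(1+y)\geq y^2/4$ for $|y|\le1/2$. On $I_0$ the function $\kappa$ has constant sign and is bounded away from zero. This proves the lemma.
\end{proof}

We will apply it to the following functions. Let $t$ be the affine coordinate that maps $I_0$ onto $[-1,1]$, and let $T_N$ be the Chebyshev polynomial of the first kind. For $N\geq3$ put
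\[
v_N=(1-t^2)T_N(t)\ \text{ on }I_0,\qquad v_N=0\ \text{ on }\sE\setminus I_0.
\]
On $I_0$ we have $v_N=\sin^2\theta\cos N\theta$. Hence $|v_N|\le1$, the Lipschitz constant of $v_N$ is at most $CN$, and
\begin{equation}\label{eq:vN}
\begin{gathered}
\int v_N^2\,d\sigma=\frac{3\pi}{16},\qquad \int v_Nv_{N'}\,d\sigma=0\quad\text{if }|N-N'|>4,\\
\int v_NP\,d\sigma=0\quad\text{for polynomials with }\deg P\le N-3.
\end{gathered}
\end{equation}
In particular, adding a multiple of $v_N$ to a weight does not change $a_n$ and $b_n$ as long as $2n\le N-3$.

\section{Properties of Bernstein--Szeg\H{o} measures}
In this section $N\geq g+1$, and $Q$ is a real polynomial of degree at most $N$ with $Q/\kappa>0$ on $\sE$. We consider the positive measure $\mu_Q=\lambda/Q$, with monic orthogonal polynomials $P_n$ and orthonormal polynomials $p_n$. The algebraic description of $p_n$ below is classical \cite{Akh,Peh}. We derive it because all constants have to be independent of $Q$ and $N$.

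The functions of the second kind satisfy
\[
F_n(z)=\int\frac{p_n(x)}{x-z}\,d\mu_Q(x)=-\|P_n\|z^{-n-1}\bigl(1+O(1/z)\bigr).
\]
By \eqref{eq:lambda} we have $QF_n=U_n-p_n/\sqrt R$, where
\[
U_n(z)=\int\frac{Q(z)p_n(x)-Q(x)p_n(z)}{x-z}\,d\mu_Q(x)
\]
is a real polynomial. On $\bbC\setminus\sE$ define
\begin{equation}\label{eq:psi}
\psi_n=p_n-U_n\sqrt R=-\sqrt R\,QF_n,\qquad\psi_n^*=p_n+U_n\sqrt R=2p_n-\psi_n.
\end{equation}
These functions extend continuously to each of the two sides of $\sE$. There $\sqrt R$ is purely imaginary, so $\psi_n^*=\overline{\psi_n}$ and $p_n=\Re\psi_n$.

\begin{lemma}\label{lem:BS}
Let $n,k\geq N$.
\begin{enumerate}[{\rm (i)}]
\item The function $W_{n,k}=\psi_n\psi_k^*/Q$ is holomorphic in $\bbC\setminus\sE$, bounded near $\sE$, and $O(z^{g+k-n})$ at infinity.
\item $H_{n,k}=\frac12(W_{n,k}+W_{k,n})$ is a polynomial of degree at most $g+|n-k|$.
\item $S_n=W_{n,n}$ is a polynomial of degree $g$, and $|S_n|\le C$ on $\sE$.
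\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:psi}, $\psi_k=O(z^{g+N-k})=o(z^k)$, so $\psi_k^*\sim2z^k/\|P_k\|$ at infinity. Hence
\begin{equation}\label{eq:Wasym}
W_{n,k}=-\sqrt R\,F_n\psi_k^*\sim2\frac{\|P_n\|}{\|P_k\|}z^{g+k-n}.
\end{equation}
Since $Q$ has no zeros on $\sE$, this proves (i). The function $H_{n,k}=(p_np_k-U_nU_kR)/Q$ is rational, and by (i) it has no finite poles. This gives (ii).

By \eqref{eq:Wasym}, $S_n=H_{n,n}$ has degree $g$ and leading coefficient $2$. On $\sE$ we have $QS_n=|\psi_n|^2\geq0$, and the sign of $Q$ alternates between the intervals. So $S_n$ has a zero in the closure of each of the $g$ bounded gaps. These are all its zeros, and (iii) follows.
\end{proof}

\begin{proposition}\label{prop:exact}
We have $d_n(\mu_Q)=0$ for $n\geq N+2$.
\end{proposition}
\begin{proof}
Remove the first $N+1$ rows and columns from the Jacobi matrix of $\mu_Q$. The remaining matrix has the $m$-function
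\[
m=-\frac{F_{N+1}}{a_{N+1}F_N}=-\frac{\psi_{N+1}}{a_{N+1}\psi_N}.
\]
The functions $\psi_n$ are meromorphic on the Riemann surface of $\sqrt R$ and equal $\psi_n^*$ on the second sheet. Since $\psi_N\psi_N^*=QS_N$, the function $\psi_N$ has $\deg Q+g$ finite zeros on the surface, counted with multiplicity. By \eqref{eq:psi}, $\deg Q$ of them lie on the first sheet over the zeros of $Q$ and are shared by $\psi_{N+1}$. Thus $m$ has at most $g$ finite poles. At infinity it vanishes on the first sheet and has a simple pole on the second. So $m$ has degree at most $g+1$ and is not a rational function of $z$. Such a function cannot have degree less than $g+1$.

By Theorem \ref{thm:known}(ii), there is $\chi'\in\bbT$ such that $a_n=\mathbf a(\chi'+n\omega)$ and $b_n=\mathbf b(\chi'+n\omega)$ for $n\geq N+2$. Then $\Delta_n(\chi',\chi(\mu_Q))\to0$ by Theorem \ref{thm:known}(iii), and $\chi'=\chi(\mu_Q)$ by \eqref{eq:lower}.
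\end{proof}

Next we show that the first order terms in Lemma \ref{lem:pert} are square summable as soon as finitely many moments vanish.

\begin{proposition}\label{prop:bessel}
Let $u$ be a real continuous function on $\sE$ with
\begin{equation}\label{eq:moments}
\int x^ku(x)\,d\lambda(x)=0,\qquad 0\le k\le g+1.
\end{equation}
Then, for $i\in\{0,1\}$,
\[
\sum_{n\geq N+i}\Bigl|\int u\,p_np_{n-i}\,d\mu_Q\Bigr|^2\le C\|u\|_\infty^2.
\]
\end{proposition}
\begin{proof}
Put $Z_n=\psi_n\psi_{n-i}/Q$. Since $p_n=\Re\psi_n$ on $\sE$,
\[
p_np_{n-i}\,d\mu_Q=\tfrac12H_{n,n-i}\,d\lambda+\tfrac12\Re Z_n\,d\lambda.
\]
By Lemma \ref{lem:BS}(ii) and \eqref{eq:moments}, the first term integrates to zero against $u$.

Let $\hat\rho$ be the measure on the two sides of $\sE$ that equals $\rho/2$ on each side. It is the harmonic measure of $\overline\bbC\setminus\sE$ at infinity. The values of $Z_n$ on the two sides are complex conjugates, so
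\[
\int u\,p_np_{n-i}\,d\mu_Q=\frac12\int u\frac{d\lambda}{d\rho}\,Z_n\,d\hat\rho.
\]
On both sides of $\sE$ we have
\[
|Z_n|^2=S_nS_{n-i}\le C,\qquad Z_n\overline{Z_k}=W_{n,k}W_{n-i,k-i}.
\]
If $n-k>g$, then by Lemma \ref{lem:BS}(i) the last product is a bounded holomorphic function in $\overline\bbC\setminus\sE$ that vanishes at infinity. Its integral against $\hat\rho$ is therefore zero. Hence, for $n$ in a fixed residue class modulo $g+1$, the functions $Z_n$ are orthogonal and uniformly bounded in $L^2(\hat\rho)$. Bessel's inequality, applied to each class, completes the proof.
\end{proof}

\section{Rates of convergence}
We now turn to Theorem \ref{thm:main}. Both directions rest on one estimate. Let $\cE_N(u)$ be the error of best uniform approximation of $u$ on $\sE$ by polynomials of degree at most $N$. If $u$ has modulus of continuity $O(\varphi)$ on $\sE$, then so does its extension by linear interpolation across the gaps. Jackson's theorem then gives
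\begin{equation}\label{eq:jackson}
\cE_N(u)=O(\varphi(1/N)).
\end{equation}
In the same way, $\cE_N(u)\le CL/N$ if $u$ is Lipschitz on $\sE$ with constant $L$.

\begin{proposition}\label{prop:block}
For every $A\geq1$ there are $\e_0,C>0$, depending only on $\sE$, $r$ and $A$, with the following property. Let $f\in C_+(\sE)$ take values in $[1/A,A]$, let $N\geq g+1$, and suppose that $\cE_N(\kappa/f)\le\e\le\e_0$. Then there are $t_n\geq0$ such that
\begin{equation}\label{eq:split}
d_n(f)\le t_n+C\e^2\quad(n\geq N+2),\qquad\sum_{n\geq N+2}t_n^2\le C\e^2.
\end{equation}
Consequently,
\begin{equation}\label{eq:block}
\sum_{n=N+2}^{2N+1}d_n(f)^r\le C\bigl(N^{\max(1-r/2,\,0)}\e^r+N\e^{2r}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Choose a real polynomial $Q_0$ of degree at most $N$ with $|Q_0-\kappa/f|\le\e$ on $\sE$. Then $|fQ_0/\kappa-1|\le C\e$. Let $Q_1$ be the polynomial of degree at most $g+1$ determined by
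\[
\int x^kQ_1f\,d\sigma=-\int x^k\Bigl(\frac{fQ_0}{\kappa}-1\Bigr)d\lambda,\qquad0\le k\le g+1.
\]
The Gram matrix of this system is bounded below by $1/A$ times that of $\sigma$. Hence $|Q_1|\le C\e$ on $\sE$. Put $Q=Q_0+Q_1$ and $h=fQ/\kappa$. Then $|h-1|\le C\e\le1/2$ if $\e_0$ is small. In particular $Q/\kappa>0$ on $\sE$. Moreover $f\sigma=h\mu_Q$, and $u=h-1$ satisfies \eqref{eq:moments}.

Apply Lemma \ref{lem:pert} to $\mu_Q$ and $h$, and set $t_n=C(|X_n|+|X_{n-1}|+|Y_n|+|Y_{n-1}|)$. Proposition \ref{prop:bessel} gives $\sum_{n\geq N+2}t_n^2\le C\e^2$. By Proposition \ref{prop:exact}, for $n\geq N+2$,
\[
d_n(f)\le t_n+C\e^2+\Delta_n(\chi(f),\chi(\mu_Q)).
\]
By \eqref{eq:char} and \eqref{eq:moments},
\[
\chi(f)-\chi(\mu_Q)=\int\log h\,d\nu=\int\bigl(\log h-(h-1)\bigr)d\nu=O(\e^2).
\]
Lemma \ref{lem:torus} now yields \eqref{eq:split}. Finally, the sum of $t_n^r$ over $N$ indices is at most $N^{\max(1-r/2,\,0)}(\sum t_n^2)^{r/2}$, which gives \eqref{eq:block}.
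\end{proof}

For the rest of this section let
\[
\gamma=\frac1{2r}\in\Bigl(0,\frac12\Bigr),\qquad\vartheta=\frac12\min(r-1,1)>0.
\]
If $\e\le CN^{-\gamma}$, then \eqref{eq:block} becomes
\begin{equation}\label{eq:block2}
\sum_{n=N+2}^{2N+1}d_n(f)^r\le C\bigl(N^{-\vartheta}+N\e^{2r}\bigr).
\end{equation}
Note also that, since $\varphi$ is monotone, \eqref{eq:crit} is equivalent to $\sum_jq^j\varphi(q^{-j})^{2r}<\infty$ for any fixed integer $q\geq2$.

\subsection{Convergent integral}
\begin{proposition}\label{prop:suff}
If \eqref{eq:crit} holds and $f\in C^\varphi_+(\sE)$, then $\sum_nd_n(f)^r<\infty$.
\end{proposition}
\begin{proof}
Here constants may depend on $f$ and $\varphi$. The function $\kappa$ is Lipschitz and $\varphi$ is concave, so $\kappa/f$ has modulus of continuity $O(\varphi)$. Let $N=2^j$. By \eqref{eq:jackson} we may take $\e=C\varphi(1/N)$ in Proposition \ref{prop:block} for large $j$. By \eqref{eq:crit}, the numbers $N\varphi(1/N)^{2r}$ are summable over $j$. In particular $\e\le CN^{-\gamma}$, and summing \eqref{eq:block2} over $j$ proves the claim.
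\end{proof}

\subsection{Divergent integral}
Assume now that \eqref{eq:crit} fails. The counterexample is a lacunary series with frequencies $N_j=q^j$. The integer $q$ will be fixed at the end, and we always require $q\geq20$ and $q^\gamma\geq3$. The amplitudes are selected by a standard envelope argument.

\begin{lemma}\label{lem:amp}
There are numbers $0\le\alpha_j\le N_j^{-\gamma}$, $j\geq1$, such that $\sum_jN_j\alpha_j^{2r}=\infty$ and
\[
f=1+\sum_{j\geq1}\alpha_jv_{N_j}\in C^\varphi_+(\sE).
\]
\end{lemma}
\begin{proof}
In this proof constants may depend on $q$. Let $\varphi_j=\min(\varphi(1/N_j),N_j^{-\gamma})$. The sequence $\varphi_j$ is nonincreasing, and $N_j\varphi_j$ is nondecreasing by concavity. Put $e_j=N_j^\gamma\varphi_j\in(0,1]$. Then $\sum_je_j^{2r}=\infty$: either $e_j=1$ infinitely often, or $e_j^{2r}=N_j\varphi(1/N_j)^{2r}$ for all large $j$.

Call $j$ \textit{good} if $e_i\le q^{\gamma|i-j|/2}e_j$ for all $i\geq1$. Given $i$, let $j$ maximize $q^{-\gamma|i-j|/2}e_j$. By the triangle inequality $j$ is good, and $e_i\le q^{-\gamma|i-j|/2}e_j$. Summing over $i$ shows that $\sum_{j\text{ good}}e_j^{2r}=\infty$. Let $\alpha_j=\varphi_j$ for good $j$ and $\alpha_j=0$ otherwise. Then $\sum_jN_j\alpha_j^{2r}=\infty$. Also $\sum_j\alpha_j\le(q^\gamma-1)^{-1}\le1/2$, so $f$ is continuous with values in $[1/2,3/2]$.

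If $j$ is good, then
\[
\varphi_i\le q^{-\gamma(i-j)/2}\varphi_j\quad(i>j),\qquad N_i\varphi_i\le q^{-(1-3\gamma/2)(j-i)}N_j\varphi_j\quad(i<j).
\]
Fix $k\geq1$. Apply the first inequality to the smallest good $j>k$, and the second to the largest good $j\le k$ if there is one. Together with the monotonicity of $\varphi_j$ and $N_j\varphi_j$, this gives
\[
\sum_{j>k}\alpha_j\le C\varphi_{k},\qquad\sum_{1\le j\le k}N_j\alpha_j\le CN_k\varphi_k.
\]
Hence, for $1/N_{k+1}<|x-y|\le1/N_k$,
\[
|f(x)-f(y)|\le C|x-y|\sum_{1\le j\le k}N_j\alpha_j+2\sum_{j>k}\alpha_j\le C\varphi(1/N_k)\le Cq\,\varphi(|x-y|).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nec}
If $q$ is large enough, the function $f$ of Lemma \ref{lem:amp} satisfies $\sum_nd_n(f)^r=\infty$.
\end{proposition}
\begin{proof}
In this proof $c$ and $C$ do not depend on $q$. Set $\alpha_0=N_0=1$ and
\[
f_k=1+\sum_{j=1}^k\alpha_jv_{N_j},\qquad\e_k=\frac1{N_{k+1}}\sum_{j=0}^kN_j\alpha_j.
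\]
All $f_k$ take values in $[1/2,3/2]$. Since
\[
N_{k+1}^\gamma\e_k=\sum_{j=0}^kq^{-(1-\gamma)(k+1-j)}N_j^\gamma\alpha_j,
\]
we have $\e_k\le N_{k+1}^{-\gamma}$. By Young's convolution inequality, for every $K$,
\begin{equation}\label{eq:young}
\sum_{k=0}^KN_{k+1}\e_k^{2r}\le(q^{1-\gamma}-1)^{-2r}\sum_{j=0}^KN_j\alpha_j^{2r}.
\end{equation}

Fix a large $k$ and write $N=N_{k+1}$, $M=\lfloor N/8\rfloor$ and $W_k=\{M+2,\dots,2M+1\}$. The sets $W_k$ are disjoint for different $k$. The function $\kappa/f_k$ has Lipschitz constant at most $CN\e_k$, so
\begin{equation}\label{eq:approx}
\cE_M(\kappa/f_k)\le C\e_k.
\end{equation}
Thus \eqref{eq:block2} applies to $f_k$ and gives
\begin{equation}\label{eq:fk}
\sum_{n\in W_k}d_n(f_k)^r\le C\bigl(N^{-\vartheta}+N\e_k^{2r}\bigr).
\end{equation}

Next we compare the limit points of $f$ and $f_k$. Let $v=f-f_k$, and let $\|v\|$ be its norm in $L^2(\sigma)$. By \eqref{eq:vN}, $\|v\|\geq c\alpha_{k+1}$, and $v$ is orthogonal to all polynomials of degree at most $N-3$. Together with \eqref{eq:approx}, this gives
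\[
\Bigl|\int\frac\kappa{f_k}\,v\,d\sigma\Bigr|\le C\e_k\|v\|.
\]
Since $\|v\|_\infty\to0$ as $k\to\infty$, Lemma \ref{lem:drift} applies and yields
\begin{equation}\label{eq:move}
|\chi(f)-\chi(f_k)|\geq c\|v\|^2-C\e_k\|v\|\geq c\alpha_{k+1}^2-C\e_k^2.
\end{equation}

For $n\in W_k$ we have $2n\le N-3$, so $f\sigma$ and $f_k\sigma$ have the same parameters $a_n,b_n$. Therefore
\[
\Delta_n(\chi(f),\chi(f_k))\le d_n(f)+d_n(f_k),\qquad n\in W_k.
\]
Combining this with \eqref{eq:lower}, \eqref{eq:fk} and \eqref{eq:move}, we find $k_0$ such that for $k\geq k_0$
\[
\sum_{n\in W_k}d_n(f)^r\geq cN_{k+1}\alpha_{k+1}^{2r}-CN_{k+1}\e_k^{2r}-CN_{k+1}^{-\vartheta}.
\]
Sum over $k_0\le k\le K$ and use \eqref{eq:young}. This gives
\[
\sum_nd_n(f)^r\geq\bigl(c-C(q^{1-\gamma}-1)^{-2r}\bigr)\sum_{j=0}^KN_j\alpha_j^{2r}-C',
\]
with $C'$ independent of $K$. For large $q$ the factor in front of the sum is positive, and we let $K\to\infty$.
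\end{proof}

\begin{prf}{Theorem \ref{thm:main}}
Proposition \ref{prop:suff} shows that \eqref{eq:crit} is sufficient. Lemma \ref{lem:amp} and Proposition \ref{prop:nec} show that it is necessary.
\end{prf}

\begin{prf}{Corollary \ref{cor:holder}}
For $r=2$ and $\varphi(t)=t^\beta$ with $0<\beta\le1$, condition \eqref{eq:crit} reads $\int_0^1t^{4\beta-2}dt<\infty$. This holds exactly when $\beta>1/4$.
\end{prf}

\section{Generic weights converge arbitrarily slowly}
It remains to prove Theorem \ref{thm:slow}. For part (i) we force the desired behavior at one large degree by a small perturbation and then apply Baire's theorem. A category argument of this form is used for Chebyshev polynomials in \cite[Section 5]{BE}. Both parts depend on the following observation.

\begin{lemma}\label{lem:window}
There is $c_0>0$, depending only on $\sE$, such that the following holds. Let $\mu,\mu'$ be in the Szeg\H{o} class and let $N\geq2g+3$. If
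\[
|a_n(\mu)-a_n(\mu')|+|b_n(\mu)-b_n(\mu')|\le\e\qquad\text{for }n\le2N,
\]
then
\[
\bar d_N(\mu)\geq c_0|\chi(\mu)-\chi(\mu')|-\bar d_N(\mu')-\e.
\]
\end{lemma}
\begin{proof}
For $n\le2N$ we have $\Delta_n(\chi(\mu),\chi(\mu'))\le d_n(\mu)+d_n(\mu')+\e$. Average over $N<n\le2N$ and use \eqref{eq:lower} with $r=1$.
\end{proof}

\begin{prf}{Theorem \ref{thm:slow}}
(i) Each Jacobi parameter of $f\sigma$ is continuous in $f\in C_+(\sE)$. By \eqref{eq:char}, so is $\chi(f)$. Hence the sets
\[
\mathcal U_m=\{f\in C_+(\sE):\bar d_N(f\sigma)>m\tau_N\text{ for some }N\geq m\}
\]
are open. Their intersection is the set in the theorem. Since $C_+(\sE)$ is an open subset of a Banach space, it suffices by Baire's theorem to show that each $\mathcal U_m$ is dense.

Fix $f\in C_+(\sE)$ and a small $\alpha>0$, and let $f_K=f+\alpha v_K$. By the Riemann--Lebesgue lemma, $\int(\kappa/f)v_K\,d\sigma\to0$ as $K\to\infty$. Lemma \ref{lem:drift} and \eqref{eq:vN} therefore give $\delta>0$ such that $|\chi(f_K)-\chi(f)|\geq\delta$ for all large $K$. By \eqref{eq:dn} we can choose $N\geq\max(m,2g+3)$ with
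\[
\bar d_N(f\sigma)+m\tau_N<c_0\delta.
\]
For $K\geq4N+3$, the first $2N$ Jacobi parameters of $f_K\sigma$ and $f\sigma$ agree. Lemma \ref{lem:window} with $\e=0$ then shows that $f_K\in\mathcal U_m$ for large $K$. Since $\|f_K-f\|_\infty\le\alpha$, the set $\mathcal U_m$ is dense.

(ii) Let $\mu_k=w\,dx+\sum_{j\le k}s_j\delta_{x_j}$. By \eqref{eq:char}, neither $\chi(\mu_k)$ nor $\chi(\mu)$ depends on the size of the masses. So the numbers $\delta_k=|\chi(\mu)-\chi(\mu_k)|$ are known before the masses are chosen. Since $\chi(\mu_{k+1})-\chi(\mu_k)=\eta(x_{k+1})\neq0$, two consecutive $\delta_k$ cannot both vanish. Hence $\delta_k>0$ for infinitely many $k$.

We choose the masses $0<s_k\le2^{-k}$ inductively. Suppose that $s_1,\dots,s_k$ are fixed and $\delta_k>0$. By \eqref{eq:dn} there is $N_k\geq\max(k,2g+3)$ with
\[
\bar d_{N_k}(\mu_k)\le\frac{c_0\delta_k}{4},\qquad k\tau_{N_k}\le\frac{c_0\delta_k}2.
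\]
The first $2N_k$ Jacobi parameters depend continuously on finitely many moments, and the points $x_j$ lie in a bounded set. So there is $\zeta_k>0$ with the following property: if $\sum_{j>k}s_j\le\zeta_k$, then $\mu$ and $\mu'=\mu_k$ satisfy the assumption of Lemma \ref{lem:window} with $N=N_k$ and $\e=c_0\delta_k/4$. We require $s_j\le2^{-j}\zeta_k$ for all $j>k$. Each $s_j$ is subject to only finitely many such conditions, so the induction continues.

For the resulting measure, Lemma \ref{lem:window} gives
\[
\bar d_{N_k}(\mu)\geq\frac{c_0\delta_k}2\geq k\tau_{N_k}
\]
for infinitely many $k$. This completes the proof.
\end{prf}

\end{document}
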